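\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=green]{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{\textbf{Hydrodynamic Reductions of Multidimensional Quasilinear Systems: Dimension, Classification and General Solution}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite-component reductions of the hydrodynamic chains associated with systems of hyper-K\"{a}hler type in $D=N+3$ dimensions. For $N=1$, Pavlov and Stoilov found a family of three-dimensional reductions, and they proposed that $(D-1)$-dimensional reductions always exist. We prove that the largest dimension of a reduction is $N+2$, $N+1$ or $N/2+2$, according as the Lax pair consists of general, divergence-free or Hamiltonian vector fields. For every $N$ we classify the diagonal reductions. They are three-dimensional, are governed by a system of Schlesinger type, and with $M$ components depend on $(2N-1)M$ functions of one variable. We construct their general solution by a hodograph transformation. As an application we obtain global smooth solutions of the dispersionless Breaking Soliton equations.
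\end{abstract}

\tableofcontents

\bigskip
keywords: hydrodynamic chain, hydrodynamic reduction, hyper-K\"{a}hler hierarchy, generalised hodograph method, Schlesinger equations.

\section{Introduction}

The starting point of this work is the family of three-dimensional systems
\begin{equation}
R^i_t=R^iR^i_x+uR^i_y,\qquad u_y=\Big(\sum_{m=1}^M f_m(R^m)\Big)_x,\qquad i=1,\dots,M. \label{ps}
\end{equation}
For $f_m=\kappa_mR^m$ with $\kappa_m=1/2$ and $M=1,2$, these are the dispersionless limits of Bogoyavlenskii's Breaking Soliton versions of KdV and NLS \cite{B90}. Pavlov and Stoilov \cite{PS} proved that, for all $M$ and all $f_m$, system (\ref{ps}) is a reduction of a hydrodynamic chain attached to the four-dimensional equation
\[
U_{xz}-U_{tt}+U_xU_{ty}-U_tU_{xy}=0 .
\]
They linearised the one-component case, and left open how to solve the others. Their evidence for integrability consists of conservation laws and commuting flows. Conservation laws also serve as the criterion in the recent study \cite{Zh} of related three-dimensional systems. The Conclusion of \cite{PS} asserts, without proof, that the construction extends to every $D$-dimensional system of a hyper-K\"{a}hler hierarchy and gives reductions of dimension $D-1$.

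The natural setting for both questions is the system (see \cite{Tak, MS, BP})
\begin{equation}
U_{xz}-U_{tt}+U_x\cdot\nabla U_t-U_t\cdot\nabla U_x=0. \label{main}
\end{equation}
Here $U$ and $y$ are columns of length $N$ and $\nabla$ is the row of derivatives with respect to $y$, so that $D=N+3$. Its dispersionless Lax pair is
\begin{equation}
\psi_t=\lambda\psi_x+u\cdot\nabla\psi,\qquad \psi_z=\lambda\psi_t+a\cdot\nabla\psi,\qquad u=U_x,\quad a=U_t. \label{lax}
\end{equation}
The vector field $U\cdot\nabla$ may be required to be divergence-free or, for even $N$, Hamiltonian. The Hamiltonian case is the hyper-K\"{a}hler case proper. For $N=2$ it is the five-dimensional heavenly equation $\Theta_{xz}-\Theta_{tt}+\{\Theta_x,\Theta_t\}=0$. The \emph{two-dimensional} reductions of such equations are well understood \cite{GT, FK}, and yield solutions depending on functions of one variable.

We determine the largest dimension of a reduction of the chain of (\ref{main}), with no assumption of diagonalisability:
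\begin{center}
\begin{tabular}{l|ccc}
vector fields & general & divergence-free & Hamiltonian\\ \hline
largest dimension & $N+2$ & $N+1$ & $N/2+2$
\end{tabular}
\end{center}
Thus, for reductions of the kind introduced in \cite{PS}, the assertion above is true in the first case and false in the other two. What does extend to all cases is the existence of \emph{three-dimensional} reductions with functional parameters. We find all diagonal ones, of which (\ref{ps}) is the case $N=1$, and we integrate them. Their solutions depend on arbitrary functions of two variables.

Section 2 introduces the chains, their reductions and the notion of dimension. Diagonal reductions are classified in Section 3 and solved in Section 4. In Section 5 we prove the bounds in the table and show that, for $N\ge2$, the functions $f_m$ have no counterpart in diagonalisable reductions all of whose characteristic speeds have the full dimension $D-1$. Section 6 treats the Breaking Soliton equations.

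\section{Multidimensional Hydrodynamic Chains}

Unless stated otherwise, our considerations are local and all functions are analytic; we complexify them when necessary. There is no summation over repeated indices.

Let $\Psi=y-U/\lambda+\dots$ be a column of formal solutions of (\ref{lax}), and put
\[
H=\nabla\Psi=I-\frac{B}{\lambda}-\frac{h_1}{\lambda^2}-\frac{h_2}{\lambda^3}-\dots,\qquad B=\nabla U .
\]
Differentiating (\ref{lax}) with respect to $y$ gives two hydrodynamic chains for the $N\times N$ matrices $B,h_1,h_2,\dots$,
\begin{equation}
H_t=\lambda H_x+u\cdot\nabla H+HB_x,\qquad H_z=\lambda H_t+a\cdot\nabla H+HB_t. \label{chain}
\end{equation}
As $H$ is a Jacobian matrix, it also obeys the constraint
\begin{equation}
d_y(H\,dy)=0. \label{con}
\end{equation}
For $N=1$ the constraint is empty, and (\ref{chain}) are the chains of \cite{PS} in conservative form.

An $M$-component \emph{hydrodynamic reduction} is a family $H(\lambda;R)$, where $R=(R^1,\dots,R^M)$, which has injective differential $dH$ and is invariant under (\ref{chain}). Invariance means that for every tangent vector $X$ (the value of $R_x$) there is a tangent vector $KX$ with
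\begin{equation}
dH(KX)=\lambda\,dH(X)+H\,dB(X). \label{inv}
\end{equation}
This defines a linear operator $K(R)$, and the chains become
\begin{equation}
R_t=KR_x+u\cdot\nabla R,\qquad R_z=KR_t+a\cdot\nabla R,\qquad \nabla U=B(R). \label{red}
\end{equation}
A \emph{solution} of the reduction is a pair $(R,U)$ satisfying (\ref{main}), (\ref{con}) and (\ref{red}). The reduction is divergence-free or Hamiltonian if $B$ takes values in $sl(N)$ or $sp(N)$ respectively. Reductions $H$ and $G(\lambda)H$, where $G=I+O(\lambda^{-1})$ is independent of $R$, are called \emph{equivalent}. We work near a generic point, where the Jordan type of $K$ is constant.

\head{Lemma 1}: \textit{For every reduction the form $\theta=H^{-1}dH$ satisfies}
\begin{equation}
\theta=dB\circ(K-\lambda)^{-1},\qquad d\theta+\theta\wedge\theta=0, \label{flat}
\end{equation}
\textit{and $dB$ is injective on each eigenspace of $K$. Conversely, every pair $(B,K)$ with these properties comes from a reduction, which is unique up to equivalence.}\footnote{For $N=1$ this is closely related to the construction of Lorenzoni and Magri \cite{LM}.}

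\head{Proof}: The first formula is (\ref{inv}), and the second is the Maurer--Cartan equation. The vectors annihilated by $\theta$ for all $\lambda$ form the largest $K$-invariant subspace of $\ker dB$. It is zero exactly when $\ker dB$ contains no eigenvector. For the converse, integrate $dH=H\theta$ with $H(R_0)=I-B(R_0)/\lambda$. \done

The number of variables $y^k$ which remain independent is controlled by the characteristic variety of (\ref{con}). A complex row $\eta\ne0$ is characteristic if $dH(X)$ vanishes on $\ker\eta$ for some $X\neq0$. By (\ref{inv}) such vectors $X$ form a $K$-invariant subspace, so $X$ may be taken to be an eigenvector. Hence the characteristic cone is
\[
\Xi=\bigcup_\mu\Xi_\mu,\qquad \Xi_\mu=\{0\}\cup\{\eta:\ dB(X)=v\eta\ \text{ for some } v \text{ and } 0\ne X\in\ker(K-\mu)\},
\]
where $v$ is a column and $\mu$ runs over the eigenvalues of $K$, which we call characteristic speeds. Each $\Xi_\mu$ is algebraic, being the locus where $X\mapsto dB(X)\wedge\eta$ has a kernel in $\ker(K-\mu)$. Counting also $x$ and $t$, we define the \emph{dimension} of the reduction as
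\[
d=2+\dim\Xi .
\]
For $N=1$ this gives $d=3$, as in \cite{PS}. In general $d=D-1$ means that $\Xi=\C^N$. If this fails, we may assume that $dy^N$ is not characteristic. Then the equations $dH(R_{y^N})e_k=dH(R_{y^k})e_N$, $k<N$, which are part of (\ref{con}), express $R_{y^N}$ through the other derivatives $R_{y^k}$. So $y^N$, like $z$, is only the time of an additional flow.

\section{Three-Dimensional Hydrodynamic Reductions}

Suppose that $K$ is diagonalisable, and let $\mu^i$ be its distinct eigenvalues. Then $\theta=\sum\Omega_i/(\mu^i-\lambda)$, where $\Omega_i$ is the composition of $dB$ with the $i$th spectral projector. The double and simple poles of (\ref{flat}) give
\begin{equation}
d\mu^i\wedge\Omega_i=\Omega_i\wedge\Omega_i,\qquad
d\Omega_i+\sum_{j\ne i}\frac{\Omega_i\wedge\Omega_j+\Omega_j\wedge\Omega_i}{\mu^j-\mu^i}=0. \label{poles}
\end{equation}

Now let all eigenvalues be real and simple. Then $\Omega_i=A_i\sigma^i$, with matrices $A_i\neq0$ and a coframe $\sigma^i$. Equations (\ref{poles}) imply $d\mu^i\wedge\sigma^i=0$ and $d\sigma^i\wedge\sigma^i=0$. By the Frobenius theorem we can take $\sigma^i=dR^i$. With $\partial_i=\partial/\partial R^i$, equations (\ref{poles}) become
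\begin{equation}
\mu^i=\mu^i(R^i),\qquad \partial_jA_i=\frac{[A_i,A_j]}{\mu^j-\mu^i}\quad(j\ne i),\qquad A_i=\partial_iB. \label{schl}
\end{equation}
Taking residues in (\ref{con}), multiplied by $H^{-1}$, we find $d_yR^i\wedge A_i\,dy=0$. If $A_i$ has rank two or more, then $R^i$ cannot depend on $y$ at all. We exclude such components, and call a reduction \emph{diagonal} if its speeds are real and simple and all $\Xi_{\mu^i}\neq\{0\}$.

The rank one solutions of (\ref{schl}) will be described by the following Gibbons--Tsarev type system for columns $v_i$ and rows $p_i$:
\begin{equation}
\partial_jp_i=\beta_{ij}p_j,\qquad \partial_jv_i=\beta_{ji}v_j,\qquad \beta_{ij}=\frac{p_iv_j}{\mu^j-\mu^i}\qquad(j\neq i). \label{gt}
\end{equation}
We use Darboux's theorem \cite{Dar}: if the cross-differentiation conditions of a system $\partial_jw_i=F_{ij}(R,w_i,w_j)$, $j\ne i$, hold identically, then it has a unique local solution with each vector $w_i$ prescribed on the $i$th coordinate axis through a given point.

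\head{Theorem 1}: \textit{The diagonal reductions are exactly those given by}
\[
K=\operatorname{diag}(\mu^i(R^i)),\qquad dB=\sum_i v_ip_i\,dR^i,
\]
\textit{where the $\mu^i$ are distinct and $v_i\ne0$, $p_i\neq0$ solve} (\ref{gt}). \textit{All of them are three-dimensional. If no speed is constant, one can take $\mu^i=R^i$, and the reductions are then parameterised by $(2N-1)M$ arbitrary functions of one variable.}

\head{Proof}: For distinct $i,j,k$, equations (\ref{gt}) give
\begin{equation}
\partial_k\beta_{ij}=\frac{\beta_{ik}\,p_kv_j+\beta_{kj}\,p_iv_k}{\mu^j-\mu^i}
=\beta_{ik}\beta_{kj}\,\frac{(\mu^j-\mu^k)+(\mu^k-\mu^i)}{\mu^j-\mu^i}=\beta_{ik}\beta_{kj}. \label{rot}
\end{equation}
Hence $\partial_k(\beta_{ij}p_j)$ and $\partial_k(\beta_{ji}v_j)$ are symmetric in $j,k$, and Darboux's theorem applies to (\ref{gt}). By the Jacobi identity it also applies to the equations for $A_i$ in (\ref{schl}). For a solution of (\ref{gt}),
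\[
\partial_j(v_ip_i)=\beta_{ij}v_ip_j+\beta_{ji}v_jp_i=\frac{[v_ip_i,v_jp_j]}{\mu^j-\mu^i}.
\]
This is symmetric in $i,j$, so $B$ exists and (\ref{schl}) holds. Lemma 1 then provides a diagonal reduction.

Conversely, take a diagonal reduction and factorise $A_i=v_ip_i$ on the $i$th axis. Solve (\ref{gt}) with these data. The matrices $v_ip_i$ and $A_i$ satisfy (\ref{schl}) and agree on the axes, so they coincide. The free data are therefore $M$ curves in the $(2N-1)$-dimensional manifold of rank one matrices. Finally, $\Xi$ is the union of the lines $\C p_i$, so $d=3$. \done

Equations (\ref{con}) and (\ref{red}) now read
\begin{equation}
\begin{gathered}
R^i_t=\mu^iR^i_x+u\cdot\nabla R^i,\qquad R^i_z=\mu^iR^i_t+a\cdot\nabla R^i,\\
\nabla U=B(R),\qquad \nabla R^i=\rho_ip_i,
\end{gathered} \label{diag}
\end{equation}
with some scalar factors $\rho_i$. After a linear change of $y$ the first entries $p_{i1}$ are non-zero, and we obtain the closed three-dimensional system
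\[
R^i_t=\mu^iR^i_x+\frac{p_iu}{p_{i1}}R^i_{y^1},\qquad u_{y^1}=\sum_jv_jp_{j1}R^j_x .
\]
The other $y^k$ enter through the flows $R^i_{y^k}=(p_{ik}/p_{i1})R^i_{y^1}$. Here are three examples, all with $\mu^i=R^i$.

\head{I}. For $N=1$, system (\ref{schl}) says that $A_i=f_i'(R^i)$. We recover (\ref{ps}).

\head{II}. If in addition $\sum_j\partial_jA_i=0$, then (\ref{schl}) becomes the Schlesinger system for the matrices $-A_i$. Thus each of its solutions with rank one residues gives a reduction. The case $N=2$, $M=3$ is governed by the sixth Painlev\'{e} equation \cite{JM}.

\head{III}. Let $J$ be a constant non-degenerate skew-symmetric matrix. The restriction $p_i=v_i^{T}J$ makes $\beta_{ij}$ symmetric, and is therefore consistent with (\ref{gt}). It gives $A_i\in sp(N)$. So the Hamiltonian system (\ref{main}) has three-dimensional reductions depending on $NM$ functions of one variable.

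\section{The Generalised Hodograph Method}

Fix a solution of (\ref{gt}). We introduce a column $V$ and scalars $W_1,\dots,W_M$, which are functions of the \emph{independent} variables $(R,x,t,z)$ and satisfy the linear system
\begin{gather}
\partial_jW_i=\beta_{ij}W_j\quad(j\ne i), \label{L0}\\
\partial_iV=v_iW_i, \label{L1}\\
W_{i,t}=\mu^iW_{i,x}+p_iV_x,\qquad W_{i,z}=\mu^iW_{i,t}+p_iV_t, \label{L2}\\
V_{xz}=V_{tt}. \label{L3}
\end{gather}
Equations (\ref{L0}) are Tsarev's linear system \cite{Ts} for the flows in $y$. They make the form $\sum v_iW_i\,dR^i$ closed, so (\ref{L1}) is solved by a quadrature. Moreover, (\ref{L0}) and (\ref{L1}) imply
\begin{equation}
\partial_j(\mu^iW_i+p_iV)=\beta_{ij}(\mu^jW_j+p_jV)\qquad(j\neq i), \label{rec}
\end{equation}
because $p_iv_j=(\mu^j-\mu^i)\beta_{ij}$.

The next Lemma underlies Tsarev's method. We include a proof since we need parameters and uniform estimates. Both it and Theorem 2 are valid for $C^\infty$ functions as well as for analytic ones.

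\head{Lemma 2}: \textit{Let $R=\gamma(s)$ be a curve with $d\gamma^i/ds\neq0$ for all $i$. Then} (\ref{L0}) \textit{has a unique local solution with prescribed values on $\gamma$. It depends smoothly on any parameters entering smoothly into $\gamma$ and the data.}

\head{Proof}: Put $R^i=\gamma^i(s^i)$. This replaces $\beta_{ij}$ by $\beta_{ij}\,d\gamma^j/ds^j$, preserves (\ref{rot}), and makes the curve the diagonal of a cube $|s^i|\le\delta$. Let $\ell_i(s)$ be the segment from $(s^i,\dots,s^i)$ to $s$. A solution with data $w_i$ must satisfy
\begin{equation}
W_i(s)=w_i(s^i)+(TW)_i(s),\qquad (TW)_i(s)=\int_{\ell_i(s)}\sum_{j\neq i}\beta_{ij}W_j\,ds^j. \label{int}
\end{equation}
A point dividing $\ell_i(s)$ in a fixed ratio is a linear function of $s$, of norm at most one in the maximum norm. So if $\delta\sup|\beta_{ij}|$ is small, then for all $k$
\[
\|D^kTW\|\le\tfrac12\|D^kW\|+C_k\|W\|_{C^{k-1}},\qquad C_0=0,
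\]
where derivatives in the parameters are included. By induction on $k$, the Neumann series converges in every $C^k$ to the unique solution of (\ref{int}). For analytic data it converges in a complex polydisc.

It remains to show that $E_{ij}=\partial_jW_i-\beta_{ij}W_j$ vanishes. On a hyperplane $s^i=\text{const}$ consider $\varepsilon_i=\sum_{j\neq i}E_{ij}\,ds^j$. By (\ref{int}), its integral along every segment issuing from the diagonal point is zero. By (\ref{rot}), $d\varepsilon_i=\sum\beta_{ij}E_{jk}\,ds^j\wedge ds^k$, summed over distinct $j,k\ne i$. The Poincar\'{e} homotopy formula then gives $\sup|E|\le C\delta\sup|\beta|\sup|E|$, with $C$ depending only on $M$. Hence $E=0$ for small $\delta$. \done

\head{Theorem 2}: \textit{Let $(V,W)$ solve} (\ref{L0})--(\ref{L3}). \textit{Define $R(x,y,t,z)$ and $U(x,y,t,z)$ by}
\begin{equation}
p_i(R)\,y=W_i(R,x,t,z),\qquad U=B(R)\,y-V(R,x,t,z), \label{hod}
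\end{equation}
\textit{near a root of the first equations at which all $\Delta_i=\partial_i(p_iy-W_i)$ are non-zero. Then $(R,U)$ solves} (\ref{diag}) \textit{and} (\ref{main}). \textit{Conversely, every solution of} (\ref{diag}) \textit{and} (\ref{main}) \textit{with all $\nabla R^i\neq0$ is locally of this form, for a unique pair $(V,W)$.}\footnote{Thus $U$ is a critical value of $By-V$ as a function of $R$. For two-dimensional systems the description of hodograph solutions by critical points is familiar; see \cite{KMM}.}

\head{Proof}: Put $F_i=p_iy-W_i$. For $j\ne i$ we have $\partial_jF_i=\beta_{ij}F_j$, which vanishes at a root. So the Jacobian matrix is diagonal, the implicit function theorem applies, and
\begin{equation}
\Delta_i\,dR^i=-p_i\,dy+W_{i,x}\,dx+W_{i,t}\,dt+W_{i,z}\,dz. \label{dR}
\end{equation}
Since $\partial_i(By-V)=v_iF_i=0$, we also have
\begin{equation}
dU=B\,dy-V_x\,dx-V_t\,dt-V_z\,dz. \label{dU}
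\end{equation}
Hence $\nabla R^i=-p_i/\Delta_i$, $\nabla U=B$, $u=-V_x$ and $a=-V_t$. It follows that
\begin{equation}
\begin{aligned}
\Delta_i(R^i_t-\mu^iR^i_x-u\cdot\nabla R^i)&=W_{i,t}-\mu^iW_{i,x}-p_iV_x,\\
\Delta_i(R^i_z-\mu^iR^i_t-a\cdot\nabla R^i)&=W_{i,z}-\mu^iW_{i,t}-p_iV_t .
\end{aligned} \label{id1}
\end{equation}
This proves (\ref{diag}). Next differentiate $u=-V_x$ and $a=-V_t$, using $\partial_iV_x=v_i\Delta_iR^i_x$ and $\partial_iV_t=v_i\Delta_iR^i_t$. The left-hand side of (\ref{main}) becomes
\begin{equation}
V_{tt}-V_{xz}+\sum_iv_i\Delta_i\big[R^i_t(R^i_t-u\cdot\nabla R^i)-R^i_x(R^i_z-a\cdot\nabla R^i)\big]. \label{id2}
\end{equation}
Every square bracket vanishes by (\ref{diag}), so (\ref{main}) follows from (\ref{L3}).

Conversely, take a solution with all $\nabla R^i\neq0$, and arrange that all $p_{i1}\ne0$. Write $y=(y^1,y')$. For fixed $(y',x,t,z)$ the curve $y^1\mapsto R$ satisfies the hypothesis of Lemma 2. Let $W$ be the solution of (\ref{L0}) with $W_i=p_iy$ on this curve. Let $V$ be the solution of (\ref{L1}) which equals $By-U$ at the point of the curve with a fixed value of $y^1$. Along the curve
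\[
\frac{d}{dy^1}(By-V-U)=\sum_iv_iF_iR^i_{y^1}+(B-\nabla U)e_1=0 .
\]
So (\ref{hod}) holds identically, except that $W$ and $V$ might depend on $y'$.

Such a dependence adds $W_{i,y'}\,dy'$ to (\ref{dR}) and $-V_{y'}\,dy'$ to (\ref{dU}). Since $\nabla R^i=\rho_ip_i$, the $dy^1$ component of (\ref{dR}) gives $\Delta_i\rho_i=-1$. Its $dy'$ components then give $W_{i,y'}=0$ on the curve. But $W_{y'}$ solves (\ref{L0}), so it vanishes identically by Lemma 2. Therefore $V_{y'}$ is independent of $R$. It is zero on the curve because $\nabla U=B$, so it is zero everywhere.

Now (\ref{id1}) and (\ref{id2}) show that (\ref{L2}) and (\ref{L3}) hold on the curve. By (\ref{rec}) the right-hand sides of (\ref{id1}) solve (\ref{L0}), so (\ref{L2}) holds everywhere. Finally, (\ref{L2}) gives $\partial_i(V_{xz}-V_{tt})=v_i(W_{i,xz}-W_{i,tt})=0$, which extends (\ref{L3}) off the curve. Uniqueness follows from Lemma 2. \done

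The linear system itself can be solved completely.

\head{Lemma 3}: \textit{Let $w_i(R^i,x)$, $i=1,\dots,M$, be arbitrary analytic functions, and let $V^0(x,t,z)$ be an analytic solution of the wave equation} (\ref{L3}). \textit{Then} (\ref{L0})--(\ref{L3}) \textit{has a unique local analytic solution such that $V=V^0$ at $R=R_0$, and $W_i=w_i$ on the $i$th axis through $R_0$ at $t=z=0$.}

\head{Proof}: Consider the Banach space of bounded holomorphic solutions of (\ref{L0}) in a small polydisc around $R_0$. By (\ref{rec}), the recursion operator
\[
(\cR W)_i=\mu^iW_i+p_i\int_{R_0}^R\sum_jv_jW_j\,dR^j
\]
maps this space to itself, and it is bounded. By Darboux's theorem the data $w_i$ define an analytic curve $w(x)$ in this space. Equations (\ref{L2}) take the form $W_t=\cR W_x+pV^0_x$, $W_z=\cR W_t+pV^0_t$. Put $S=\exp((t\cR+z\cR^2)\partial_x)$; by Cauchy's estimates this series converges on analytic functions for small $t,z$. The solution is
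\[
W=S\Big(w+\int_{(0,0)}^{(t,z)}S^{-1}\big[\,pV^0_x\,dt+(\cR pV^0_x+pV^0_t)\,dz\,\big]\Big).
\]
Indeed, the differential of the integrand is $S^{-1}p(V^0_{tt}-V^0_{xz})\,dt\wedge dz=0$. Equation (\ref{L3}) propagates from $R_0$ as in the previous proof. The solution is unique because its Taylor coefficients in $t,z$ are determined. \done

Hence the general solution of a diagonal reduction depends on $M$ functions of two variables and on a solution of the linear wave equation. Explicit solutions are obtained from any invertible $H$ with $dH=H\theta$:
\begin{equation}
V=\int H^{-1}g\,d\lambda,\qquad W_i=\int\frac{p_iH^{-1}g}{\lambda-\mu^i}\,d\lambda,\qquad g=g(\lambda,\,x+\lambda t+\lambda^2z). \label{wave}
\end{equation}
Here $g$ is an arbitrary column and the fixed contour avoids the speeds. Equations (\ref{L0}) and (\ref{L1}) follow from (\ref{gt}) and $\partial_iH^{-1}=v_ip_iH^{-1}/(\lambda-\mu^i)$. Equations (\ref{L2}) and (\ref{L3}) follow from $g_t=\lambda g_x$ and $g_z=\lambda g_t$.

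\head{Remark}: The proof of Theorem 2 is unchanged if the pairs $(x,t)$ and $(t,z)$ are replaced by independent pairs $(x_1,t_1)$ and $(x_2,t_2)$, with $V_{x_1t_2}=V_{x_2t_1}$ in place of (\ref{L3}). Example III with $N=2$ then gives solutions of the six-dimensional heavenly equation \cite{FK, BP}.

\section{Reductions of Higher Dimension}

By Section 3, a reduction of dimension greater than three must have a multiple speed. We begin with two families of examples.

\head{I}. Fix distinct constants $\alpha_1,\dots,\alpha_n$ and constant columns $c_m\neq0$. Take as fields the entries of $n$ rows $q^m$, and put\footnote{Rational ans\"{a}tze are a standard device. For $N=1$ this one is a variant of the truncation $h_M=\text{const}$ of \cite{PS}. Related solutions of commuting vector field equations were obtained by the method of characteristics in \cite{Zen}.}
\begin{equation}
H=I+\sum_{m=1}^n\frac{c_mq^m}{\lambda-\alpha_m},\qquad B=-\sum_{m=1}^nc_mq^m. \label{rat}
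\end{equation}
Condition (\ref{inv}) holds with
\[
dq^m(KX)=\alpha_m\,dq^m(X)-\sum_l(q^mc_l)\,dq^l(X).
\]
Near $q=0$ the operator $K$ is diagonalisable, with $n$ speeds of multiplicity $N$. The eigenvectors belonging to a speed have the form $dq^m(X)=\xi^m\eta$, with fixed scalars $\xi^m$ and an arbitrary row $\eta$. So $\Xi_\mu=\C^N$ for every speed, and $d=N+2$.

The constraint (\ref{con}) is solved by $q^m=\nabla\phi^m$, and solutions are supplied by
\[
\phi^m_t=\alpha_m\phi^m_x+U_x\cdot\nabla\phi^m,\qquad \phi^m_z=\alpha_m\phi^m_t+U_t\cdot\nabla\phi^m,\qquad U=-\sum c_m\phi^m .
\]
With $Z=-\sum\alpha_mc_m\phi^m$ these give $U_t=Z_x+U_x\cdot\nabla U$ and $U_z=Z_t+U_t\cdot\nabla U$. Eliminating $Z$ yields (\ref{main}). The two flows are (\ref{lax}) at $\lambda=\alpha_m$, so they commute. By the Cauchy--Kovalevskaya theorem, the $\phi^m(x,y,0,0)$ are arbitrary analytic functions of $N+1$ variables.

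\head{II}. Let $L\subset\mathbb{R}^N$ be a subspace, and let $B$ range over a linear space of matrices which vanish on $L$ and have image in $L$. Then $B\,dB=0$, so $H=I-B/\lambda$ is a reduction with $K=0$. If $\dim L=1$ and all such matrices are allowed, it is divergence-free and $\dim\Xi=N-1$. If $L$ is Lagrangian and all such matrices in $sp(N)$ are allowed, it is Hamiltonian and $\dim\Xi=N/2$. In both cases $\Xi$ is the annihilator of $L$. Any $L$-valued $U(x,\,y\bmod L)$, Hamiltonian in the second case, is a solution.

\medskip
We now show that these dimensions cannot be exceeded. Fix a speed $\mu$ of an arbitrary reduction, and let $\nu$ be the size of its largest Jordan block. For $X\in\ker(K-\mu)$ write $A_X=dB(X)$ and $\mu_X=d\mu(X)$. Call $X$ \emph{characteristic} if $A_X$ has rank one. When $\mu_X\neq0$ we define the \emph{exponent}
\[
\kappa=\frac{\tr A_X}{\mu_X}.
\]
For system (\ref{ps}) the exponents are the arbitrary functions $f_i'(R^i)$. This freedom disappears as soon as a speed has a second characteristic direction.

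\head{Lemma 4}: \textit{Suppose that $\Xi_\mu$ contains two linearly independent covectors at the point considered.}

(a) \textit{If $X$ is characteristic and $\mu_X\ne0$, then its exponent is one of the integers $1,\dots,\nu$.}

(b) \textit{If $\mu_X=0$ for all characteristic $X$, then the corresponding matrices $A_X$ generate a nilpotent Lie algebra, and $\Xi_\mu\ne\C^N$.}

\head{Proof}: By (\ref{flat}), for every vector field $Z$ the matrix $\theta(Z)$ has a pole of order at most $\nu$ at $\lambda=\mu$. Also
\begin{equation}
\theta([X,Z])=X\theta(Z)-Z\theta(X)+[\theta(X),\theta(Z)]. \label{mc}
\end{equation}
Extend eigenvectors $X,Y\in\ker(K-\mu)$ to fields of eigenvectors, so that $\theta(X)=A_X/(\mu-\lambda)$, and similarly for $Y$. Put $Z_1=Y$ and $Z_{k+1}=[X,Z_k]$. By induction from (\ref{mc}), $\theta(Z_k)$ has a pole of order at most $k$. The coefficients $C_k$ of $(\mu-\lambda)^{-k}$ obey
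\begin{equation}
C_2=(\ad A_X-\mu_X)A_Y+\mu_YA_X,\qquad C_{k+1}=(\ad A_X-k\mu_X)C_k\quad(k\ge2). \label{C}
\end{equation}
The term $Z\theta(X)$ has at most a double pole, which is why it contributes only to $C_2$. The bound on the order of the pole gives $C_{\nu+1}=0$.

(a) Let $A_X=v\eta$ at our point. Choose $Y$ with $A_Y=v'\eta'\ne0$ and $\eta'$ independent of $\eta$. On $\ker\eta$ we have $A_X=0$, and $[A_X,C]=A_XC$ for any $C$. Restrict $C_{\nu+1}=0$ to $\ker\eta$. Since $\eta'$ does not vanish there, we get
\begin{equation}
\prod_{k=1}^{\nu}(v\eta-k\mu_X)\,v'=0. \label{key}
\end{equation}
So one of the non-zero numbers $k\mu_X$ is an eigenvalue of $v\eta$. It must equal $\eta v=\tr A_X$.

(b) The recursion (\ref{C}) involves only values at our point, and a different characteristic vector $X$ can be used at each step. As all $\mu_X$ vanish, it gives
\[
[A_{X_1},[A_{X_2},\dots,[A_{X_\nu},A_{X_{\nu+1}}]\dots]]=0
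\]
for all characteristic $X_1,\dots,X_{\nu+1}$. Hence the Lie algebra generated by these matrices is nilpotent. By Lie's theorem it has a common eigenvector $e$. If $v\eta$ is a generator and $\eta e\ne0$, then $v$ is proportional to $e$. If $\Xi_\mu=\C^N$, the algebra would therefore contain $e\eta$ and $e\eta'$ with $\eta\neq\eta'$ and $\eta e=\eta'e=1$. But
\[
[e\eta,\,e(\eta'-\eta)]=e(\eta'-\eta),
\]
which contradicts nilpotency. \done

\head{Theorem 3}: \textit{Let $N\geq2$. The largest dimension of a hydrodynamic reduction of} (\ref{chain}), (\ref{con}) \textit{is $N+2$. Among divergence-free reductions it is $N+1$, and among Hamiltonian reductions it is $N/2+2$. In particular, in the last two cases there are no $(D-1)$-dimensional reductions, whatever the number of components and the Jordan type of $K$.}

\head{Proof}: The three values are attained by families I and II, and $d\le N+2$ by definition. If $\Xi_\mu$ lies in a line, it satisfies all the required bounds. Otherwise Lemma 4 applies. In the divergence-free case $\tr A_X=0$, so part (a) forces $\mu_X=0$ for all characteristic $X$. Part (b) then gives $\dim\Xi_\mu\le N-1$.

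In the Hamiltonian case the same conclusion holds. Moreover, rank one elements of $sp(N)$ have the form $A=cJ^{-1}\eta^T\eta$ with $c\neq0$, and they are nilpotent matrices. By part (b) and Lie's theorem, the matrices $A_X$ of characteristic vectors are simultaneously strictly triangular. For any two of them,
\[
0=\tr(AA')=-cc'\,(\eta J^{-1}\eta'^T)^2 .
\]
So $\Xi_\mu$ spans an isotropic subspace, and $\dim\Xi_\mu\le N/2$. \done

For the five-dimensional heavenly equation the largest dimension is thus three, and it is attained by the reductions of Section 3.

For general vector fields, the closest analogue of (\ref{ps}) in dimension $D-1$ is a diagonalisable reduction in which every speed admits all directions in $y$. These can be listed completely, and they depend only on finitely many constants.

\head{Theorem 4}: \textit{Let $N\ge2$. Suppose that $K$ is diagonalisable and $\Xi_\mu=\C^N$ for every speed $\mu$. Then, over $\C$ and in suitable field variables, the reduction is equivalent to} (\ref{rat}).

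\head{Proof}: We first find the polar part $\Omega/(\mu-\lambda)$ of $\theta$ at a speed $\mu$. By Lemma 4 with $\nu=1$, there is an eigenvector $X$ with $A_X=v\eta$ and $\eta v=\mu_X=1$. By (\ref{key}), $v'$ is proportional to $v$ whenever $A_Y=v'\eta'$ with $\eta'$ independent of $\eta$. Hence every matrix $v\eta'$ occurs as some $A_Y$.

No other matrices occur. Indeed, after subtracting a multiple of $X$ we may assume $\mu_Y=0$. Then $C_2=0$ reads $[\Pi,A_Y]=A_Y$, where $\Pi=v\eta$ is a projector. This implies $(I-\Pi)A_Y(I+\Pi)=0$, so $A_Y=v(\eta A_Y)$.

Consequently $\mu$ has multiplicity $N$, and $\Omega=v\omega$, where $\omega$ is a row of $N$ independent one-forms. The first equation in (\ref{poles}) gives $(d\mu-\omega v)\wedge\omega=0$. Since $N\geq2$, it follows that $d\mu=\omega v$.

Next we remove the pole by a gauge transformation $\theta^{\Gamma}=\Gamma\theta \Gamma^{-1}-d\Gamma\,\Gamma^{-1}$. Choose an invertible matrix $P(R)$ with $Pv=e_1$. Then
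\[
\theta^P=\frac{e_1\tilde\omega}{\mu-\lambda}+\chi(\lambda),\qquad \tilde\omega=\omega P^{-1},\qquad\tilde\omega_1=d\mu,
\]
where $\chi$ is holomorphic near $\lambda=\mu$. For $k\geq2$, the polar part of the $k$th row of the flatness condition is $\chi_{k1}(\mu)\wedge\tilde\omega=0$. As $N\ge2$, this gives $\chi_{k1}(\mu)=0$. Now take $\Gamma=\operatorname{diag}(\lambda-\mu,1,\dots,1)P$. For $k,l\ge2$ the entries of $\theta^\Gamma$ are
\[
\theta^\Gamma_{11}=\chi_{11},\qquad \theta^\Gamma_{1l}=(\lambda-\mu)\chi_{1l}-\tilde\omega_l,\qquad
\theta^\Gamma_{k1}=\frac{\chi_{k1}}{\lambda-\mu},\qquad \theta^\Gamma_{kl}=\chi_{kl},
\]
and all of them are holomorphic near $\lambda=\mu$.

Let $\mu^1,\dots,\mu^n$ be the speeds. Fix $R_0$, put $\alpha_m=\mu^m(R_0)$, and let $c_m$ be the corresponding column $v(R_0)$. The series $Q=H(R_0)^{-1}H(R)$ solves $dQ=Q\theta$, $Q(R_0)=I$. For $R$ near $R_0$ it therefore defines a holomorphic function of $\lambda$ outside small discs around the $\alpha_m$, equal to $I$ at infinity. It continues into the $m$th disc as
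\[
Q=\Gamma(R_0)^{-1}\,\widehat Q\,\Gamma(R),
\]
where $\widehat Q$ is the solution of $d\widehat Q=\widehat Q\theta^\Gamma$, $\widehat Q(R_0)=I$, and is holomorphic in the disc. Only the first factor is singular. It has a simple pole at $\alpha_m$, and the image of its residue is spanned by $c_m$. By Liouville's theorem $Q$ has the form (\ref{rat}), with some rows $q^m(R)$. The map $R\mapsto q$ is an immersion and $M=nN$, so the $q^m$ are coordinates. \done

\section{Breaking Soliton Equations}

We return to $N=1$ and system (\ref{ps}). Here $H$ is the scalar
\[
h(\lambda;R)=\exp\sum_{m=1}^M\int^{R^m}\frac{f_m'(r)\,dr}{r-\lambda},
\]
which for $f_m=\kappa_mR^m$ can be taken to be $\prod(\lambda-R^m)^{\kappa_m}$. Formulas (\ref{hod}) and (\ref{wave}) become
\begin{equation}
y=\int\frac{g(\lambda,x+\lambda t+\lambda^2z)}{(\lambda-R^i)\,h(\lambda;R)}\,d\lambda,\qquad
U=y\sum_mf_m(R^m)-\int\frac{g}{h}\,d\lambda . \label{scal}
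\end{equation}
When $g$ is linear in its second argument, these are hodograph solutions of two-dimensional reductions, of the kind found in \cite{Pav, FK}.

It is stated in \cite{PS} that the Breaking Soliton equations admit no global solutions. For localised waves of (\ref{ps}) this follows from the overturning mechanism of \cite{B90}. Suppose that $R^i$ and $u$ are smooth and bounded for $0\le t\le T$. Suppose also that at $t=0$ the function $R^i-c$ has compact support, of width $\ell$ in $x$, and maximum $b>0$. Both $R^i$ and $x+tR^i$ are constant along characteristics. At time $T$, the line $x=\text{const}$ through a maximum meets every level $r\in(c,c+b)$. Tracing the two points back to $t=0$ gives $(c+b-r)T\le\ell$, whence $T\le\ell/b$. A negative minimum is treated in the same way.

Without localisation there are many global solutions. Let $C_b^\infty$ denote the smooth functions which are bounded together with all their derivatives.

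\head{Theorem 5}: \textit{Let $f_m\in C^\infty(\mathbb{R})$. Let $r^1(y),\dots,r^M(y)\in C_b^\infty$ take values in pairwise disjoint compact intervals. Let $g(\lambda,\xi)\in C_b^\infty$ vanish for $\lambda$ outside a compact set disjoint from these intervals. Then for small $\epsilon$, system} (\ref{ps}) \textit{has a solution with $R^i,u\in C_b^\infty(\mathbb{R}^4)$ and}
\[
R^i=r^i(y)-\epsilon\,\frac{dr^i}{dy}\int\frac{g(\lambda,x+\lambda t+\lambda^2z)}{(\lambda-r^i(y))\,h(\lambda;r(y))}\,d\lambda+O(\epsilon^2)
\]
\textit{uniformly, where the lower limits in $h$ are $r^m(0)$. Moreover, $u=U_x$ for a global smooth solution $U$ of} (\ref{main}).

\head{Proof}: The profiles need not be monotone, so we use new Riemann invariants $s^i$, with $\mu^i=R^i=r^i(s^i)$. Put $A_i=\partial f_i(r^i(s^i))/\partial s^i$ and
\[
p_i=\exp\sum_{j\ne i}\int_{r^j(0)}^{r^j(s^j)}\frac{f_j'(r)\,dr}{r-r^i(s^i)},\qquad v_i=\frac{A_i}{p_i}.
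\]
These functions solve (\ref{gt}), and $p_i^{\pm1},v_i,\beta_{ij}\in C_b^\infty(\mathbb{R}^M)$. The $v_i$ may vanish, but the first part of Theorem 2 did not use $v_i\neq0$.

Apply Lemma 2 in the cube centred at $(\sigma,\dots,\sigma)$, with data $W_i=(s^i-\sigma)p_i$ on the diagonal, and set $Y^i=\sigma+W_i/p_i$. The size of the cube and all estimates are uniform in $\sigma$. By uniqueness the functions $Y^i$ agree on overlaps. We obtain a solution $p_iY^i$ of (\ref{L0}) in a convex tube around the diagonal, with $Y^i-s^i\in C_b^\infty$. It is independent of $x,t,z$, so a quadrature extends it to a solution of (\ref{L0})--(\ref{L3}).

On the diagonal, $Y^i=s^i$ and $\partial_jY^i=A_j(Y^j-Y^i)/(\mu^j-\mu^i)=0$ for $j\neq i$. So $Y^i-s^i$ vanishes there together with its gradient. After we add $\epsilon$ times the solution (\ref{wave}), the hodograph equations become
\[
s^i=y-\big(Y^i(s)-s^i\big)-\epsilon\int\frac{g\,d\lambda}{(\lambda-r^i(s^i))\,h}.
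\]
Choose $\delta$ small, and then $\epsilon$ small. The right-hand side is then a contraction of the cube $|s^i-y|\le\delta$, uniformly in $(x,y,t,z)$. Its fixed point satisfies $s^i-y\in C_b^\infty$ and $\Delta_i\ne0$, and one iteration gives the stated expansion. By Theorem 2 the $s^i$, and hence the $R^i$, satisfy the transport equations in (\ref{diag}). Also $U$ solves (\ref{main}), $U_y=\sum f_m(R^m)$, and $u=-\epsilon\int g_\xi h^{-1}d\lambda$. \done

In these solutions $u$ does not in general tend to zero as $y\to\pm\infty$.

\section{Conclusion}

We have shown that the three-dimensional reductions of Pavlov and Stoilov are the scalar case of a matrix family which exists for every $N$, including the Hamiltonian case. This family contains all diagonal reductions, and its members are integrable in a constructive sense: the transformation (\ref{hod}) linearises them wherever all $\nabla R^i\ne0$. Reductions of higher dimension are much more rigid. A speed with two characteristic directions can only have positive integer exponents, and this leads to the sharp bounds of Theorem 3.

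These bounds concern finite-component reductions of the chain (\ref{chain}). They do not exclude differential constraints of other kinds, under which the matrix $\nabla\Psi$ is not determined by finitely many fields. We have also not classified the reductions which combine speeds of different dimensions or contain Jordan blocks. For them Lemma 4 gives only necessary conditions, and a full description remains to be found.

\end{document}
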